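# Inference for Low-Rank Models without Strong Factors or an Assignment Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference on an approximately low-rank coefficient matrix when the design is unknown, may be confounded with the matrix, and may react to past outcomes. For averages along a row or a column, we show that spiked singular values, incoherence and knowledge of the rank are all unnecessary. When the two dimensions are comparable, overlap and summable normalized singular values yield confidence intervals of parametric length for all but a vanishing fraction of the units and periods. The procedure corrects a nuclear-norm penalized estimate with balancing weights that are built one period at a time from a barrier potential. It attains the minimax rate without logarithmic loss, and it is efficient when the propensities have latent structure. Lower bounds locate the boundary for root-$p$ inference at rank $\sqrt p$ and, in nonparametric models with $d$ latent variables, at smoothness $d/2$. Under a spike condition, the same weights give parametric-rate intervals for single entries in adaptive experiments.

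## 1. Introduction

Consider the model
$$
Y=X\circ\Theta+\mathcal E ,
$$
where all matrices are $n\times p$, the product is entrywise, and only $(X,Y)$ is observed. Rows are units and columns are periods. In the leading application, $x_{ij}$ indicates a treatment state and $\theta_{ij}$ is a mean potential outcome. The targets are the average effect for one unit, the average effect in one period, and single entries.

Chernozhukov, Hansen, Liao and Zhu (2021), henceforth CHLZ, give an asymptotically normal estimator for such targets. They assume incoherent singular vectors and a known rank $J$. They also need the $J$th singular value to dominate $\max(n,p)^{3/4}$, while their bound on the approximation error forces the next one to vanish. This excludes the slowly decaying spectra that smooth latent variable models typically produce. Their design is independent of $\Theta$ and strictly exogenous, so treatment can depend neither on the latent outcome means nor on earlier outcomes. They offer a second estimator of row averages that needs no spikes, but it requires $\mathbb E x_{ij}^2$ to be the same for every unit.

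We ask what is really needed. We allow any assignment rule that draws treatments independently across units given the past and the latent variables, with probabilities bounded away from zero. The rule is never observed or estimated. For $n\asymp p$, our findings are as follows.

1. One quantity, a truncated and normalized sum of singular values denoted by $\rho$, governs the problem. The minimax risk for unit averages is of exact order $(1+\rho)/\sqrt p$, and one estimator attains it for all $\rho$.
2. If $\rho\to0$, the bias is negligible for almost all units and periods. This covers every bounded matrix of rank $o(\sqrt p)$ and every bounded trace-class kernel. The $t$-statistic of a period average is asymptotically normal under arbitrary feedback from outcomes to treatment. The $t$-statistic of a unit average is asymptotically normal without feedback, and an interval wider by a constant factor is valid under any feedback.
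3. The root-$p$ rate is unattainable at ranks of larger order than $\sqrt p$. This holds even with Gaussian noise, no feedback, and propensities that follow a probit model of the same rank.
4. For incoherent matrices of fixed rank with singular values above the noise level, almost every entry has an interval of length $O(p^{-1/2})$ under the same assignment rules.

Two ideas drive the upper bounds. First, the biases of all $n$ unit averages can be summed in absolute value and controlled by a single operator norm. Second, weights that keep this operator norm at the noise level can be chosen sequentially, which preserves the martingale structure of the noise.

The results have limits. They hold for almost all units rather than for every unit, and we show that this cannot be avoided. The exception disappears when units are exchangeable. We need overlap in each period, so staggered adoption and the "systematic" design of CHLZ are not covered. The noise is sub-Gaussian and serially uncorrelated.

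**The literature**

Chen, Fan, Ma and Yan (2019) and Xia and Yuan (2021) study inference under uniform sampling and spiked singular values. Choi, Kwon and Liao (2023) allow an overstated rank and weaker spikes, given auxiliary weights correlated with the factors. Zhu (2019) shows that weak factors can prevent inference on a prescribed entry. Mehrotra, Tran, Vu and Zampetakis (2026) bound row-wise estimation error under unknown propensities and a signal-to-noise condition.

The closest work on our estimands is Abadie, Agarwal, Dwivedi and Shah (2024). Their doubly robust estimator of a period effect needs sufficiently accurate estimates of both the outcome matrix and the propensity matrix, which they obtain under strong factors. Deaner, Hsiang and Zeleneev (2025) give doubly robust inference in smooth nonlinear factor models. We put no structure on the propensities beyond overlap. Dwivedi et al. (2022) consider pooled adaptive experiments and obtain entrywise intervals of length about $p^{-1/4}$ when there are finitely many unit types. The guarantees in these three papers apply to a prescribed period or entry, whereas ours apply to almost all.

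Correcting a regression with balancing weights follows Athey, Imbens and Wager (2018) and Hirshberg and Wager (2021), and our efficiency argument adapts the latter. Operator-norm balancing was used by Wang, Wong, Mao and Chan (2021) for matrix completion, by Armstrong, Weidner and Zeleneev (2022) for a common slope under weak factors, and by Alexopoulos (2026) for the average over treated cells. Those weights depend on the whole design. Sequentially constructed weights were introduced for adaptive linear regression by Deshpande, Mackey, Syrgkanis and Taddy (2018). Our potential is a form of the barrier of Batson, Spielman and Srivastava (2012); see also Srivastava and Vershynin (2013) and Allen-Zhu, Liao and Orecchia (2015). The intervals for designs with feedback use the mixture method of Robbins (1970).

We write $\psi_k(A)$ for the $k$th largest singular value. The operator, Frobenius, nuclear and entrywise maximum norms are $\|A\|$, $\|A\|_F$, $\|A\|_*$ and $\|A\|_{\max}$. Put
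$$
m=\min(n,p),\qquad \lambda=\sqrt{n+p},\qquad\text{so that}\quad m^{-1/2}\le \lambda/\sqrt{np}\le \sqrt{2/m}.
$$
Constants $c,C>0$ may change from line to line and never depend on $(n,p)$.

## 2. Estimation Procedure

### 2.1 Approximately low-rank matrices

The matrix $\Theta$ may be random. We measure its complexity by
$$
\rho(\Theta)=\frac1{\sqrt{np}}\Big\{1+\sum_k\min(\psi_k(\Theta),\lambda)\Big\},\qquad \rho=\{\mathbb E\rho(\Theta)^2\}^{1/2}.
$$
For every $\Theta_0$ of rank at most $J$ we have $\sum_{k>J}\psi_k(\Theta)\le\|\Theta-\Theta_0\|_*$. Hence
$$
\rho(\Theta)\le (np)^{-1/2}+J\sqrt{2/m}+\|\Theta-\Theta_0\|_*/\sqrt{np}. \tag{2.1}
$$
Shrinking a singular value never increases $\rho(\Theta)$, so weak factors carry no penalty.

The unit and period averages of interest are
$$
\mu_i=\frac1p\sum_jg_j\theta_{ij},\qquad \mu^j=\frac1n\sum_if_i\theta_{ij}.
$$
The nonrandom weights satisfy $|g_j|,|f_i|\le1$, $\sum_jg_j^2\ge cp$ and $\sum_if_i^2\ge cn$.

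### 2.2 The proposed procedure

Fix constants $M$, $L\ge1$ and $C_\nu$, and a number $\kappa\ge1$. The default is $\kappa=1$. For a positive semidefinite $n\times n$ matrix $S$, define
$$
\Psi(S)=\min_{u>\|S\|}\big\{u+16L^2n\operatorname{tr}(uI-S)^{-1}\big\}.
$$
Let $x_j$ denote column $j$ of $X$.

**Algorithm 2.1.**

*Step 1. Initial estimate.* Compute
$$
\widetilde\Theta\in\arg\min_{\|T\|_{\max}\le M}\ \|Y-X\circ T\|_F^2+C_\nu\lambda\|T\|_* ,
$$
taking the minimizer of least Frobenius norm.

*Step 2. Sequential balancing.* Set $S_0=0$ and $z_j(w)=w\circ x_j-\mathbf 1$. For $j=1,\dots,p$, compute
$$
w_j=\arg\min_{w\in[-L,L]^n}\ \Psi\big(S_{j-1}+z_j(w)z_j(w)'\big)+\frac{\kappa\lambda^2}{np}\|w\|^2 ,
$$
and set $S_j=S_{j-1}+z_j(w_j)z_j(w_j)'$. Let $W=(w_1,\dots,w_p)$.

*Step 3. Correction.* With residuals $\widetilde{\mathcal E}=Y-X\circ\widetilde\Theta$, set
$$
\widehat\Theta=\widetilde\Theta+W\circ\widetilde{\mathcal E}.
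$$
Obtain $\widehat\mu_i$ and $\widehat\mu^j$ by substituting $\widehat\Theta$ for $\Theta$.

**Remark 2.1.** The function $\operatorname{tr}(uI-S)^{-1}$ is jointly convex in $(u,S)$ and increasing in $S$. So $\Psi$ is convex and increasing, and Step 2 is a strictly convex program. Its solution has $W_{ij}=0$ whenever $x_{ij}=0$. The algorithm can be run after the data are collected. It uses no sample splitting and does not depend on how the units are labelled.

## 3. Discussion

### 3.1 Summing the biases

Let $\Delta=\widetilde\Theta-\Theta$, and let $Z=W\circ X-\mathbf 1\mathbf 1'$ be the imbalance. Then
$$
\widehat\Theta-\Theta=W\circ\mathcal E-Z\circ\Delta. \tag{3.1}
$$
Without incoherence, nothing controls a given row of $\Delta$. However, for any vector $g$,
$$
\sum_i\Big|\sum_jg_jZ_{ij}\Delta_{ij}\Big|
=\max_{\zeta\in\{\pm1\}^n}\langle\operatorname{diag}(\zeta)Z\operatorname{diag}(g),\Delta\rangle
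\le\|g\|_\infty\|Z\|\,\|\Delta\|_*. \tag{3.2}
$$
The same bound holds for columns. Thus all $n$ absolute biases together cost no more than the usual bound for the grand average. The inequality holds for every realization, so dependence among $\Delta$, $Z$ and the noise is harmless.

### 3.2 Balancing sequentially

One could minimize $\|Z\|$ over all weights at once. Under feedback, $W_{ij}$ would then depend on $\varepsilon_{ij}$ through later assignments, and $W\circ\mathcal E$ would not be centered. Step 2 uses only $x_1,\dots,x_j$ to form $w_j$.

This restriction does not change the order of $\|Z\|$. The potential $\Psi(S_j)$ bounds the squared operator norm of the first $j$ columns of $Z$. At each step the unknown inverse propensity weights are feasible, and we show that they raise the potential by only a constant on average. The greedy choice does at least as well. Hence $\|Z\|=O_P(\lambda)$ for $\kappa=1$, the same order as under known propensities.

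## 4. Asymptotic Results

### 4.1 Asymptotic normality and coverage

**Assumption 4.1.** There are $\sigma$-fields $\mathcal F_0\subset\mathcal G_1\subset\mathcal F_1\subset\mathcal G_2\subset\cdots$ such that $x_j$ is $\mathcal G_j$-measurable and column $j$ of $\mathcal E$ is $\mathcal F_j$-measurable. For positive constants $\pi_0,\sigma,\sigma_0,M$:

(i) $|x_{ij}|\le1$. Given $\mathcal F_{j-1}$, the $x_{ij}$ are independent across $i$, and $P_{ij}:=\mathbb E[x_{ij}^2\mid\mathcal F_{j-1}]\ge\pi_0$.

(ii) Given $\mathcal G_j$, the $\varepsilon_{ij}$ are independent across $i$. They satisfy $\mathbb E[e^{t\varepsilon_{ij}}\mid\mathcal G_j]\le e^{\sigma^2t^2/2}$ for all $t$, and $\operatorname{Var}(\varepsilon_{ij}\mid\mathcal G_j)\ge\sigma_0^2x_{ij}^2$.

(iii) $\|\Theta\|_{\max}\le M$. The tuning constants satisfy $L\ge1/\pi_0$ and $C_\nu\ge24\sigma+48M$.

The $\sigma$-fields need not be observed. In particular, $\mathcal F_{j-1}$ may contain $\Theta$, other latent variables, common shocks to period-$j$ assignment, and the past outcomes of all units.

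**Theorem 4.1.** Under Assumption 4.1, for all $n$ and $p$,
$$
\widehat\mu_i-\mu_i=\frac1p\sum_jg_jW_{ij}\varepsilon_{ij}+b_i,\qquad \frac1n\sum_i\mathbb E|b_i|\le C\rho\sqrt{\frac\kappa m}.
$$
Consequently $n^{-1}\sum_i\mathbb E|\widehat\mu_i-\mu_i|\le C(p^{-1/2}+\rho\sqrt{\kappa/m})$. The same statements hold for $\widehat\mu^j$ with rows and columns exchanged.

A limit statement holds *for almost all* $i$ if there are nonrandom sets, containing all but $o(n)$ units, such that it holds along every sequence of units from these sets. We use the same language for periods and entries.

There is *no feedback* if, given $X$, the $\varepsilon_{ij}$ are independent, centered and $\sigma$-sub-Gaussian. Confounding of $X$ with $\Theta$ is still allowed. Define
$$
\widehat s_i^2=\frac1p\sum_jg_j^2W_{ij}^2\widetilde\varepsilon_{ij}^2,\qquad
(\widehat s^{\,j})^2=\frac1n\sum_if_i^2W_{ij}^2\widetilde\varepsilon_{ij}^2 .
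$$
For a level $\alpha\in(0,1)$ and a fixed $v>0$, let
$$
q_\alpha(t)=\Big\{(t+v)\log\frac{t+v}{v\alpha^2}\Big\}^{1/2}.
$$

**Theorem 4.2.** Suppose Assumption 4.1 holds, $m\to\infty$ and $\kappa=o(m)$.

(i) If $\kappa\rho^2p/m\to0$, then for almost all $i$ we have $\widehat s_i^2=O_P(1)$ and
$$
\liminf\ \mathbb P\big(|\widehat\mu_i-\mu_i|\le q_\alpha(\widehat s_i^2)/\sqrt p\big)\ge1-\alpha .
$$
If in addition there is no feedback, or $\widehat s_i^2$ is within $o_P(1)$ of a nonrandom sequence, then
$$
\sqrt p(\widehat\mu_i-\mu_i)/\widehat s_i\to^dN(0,1).
$$

(ii) If $\kappa\rho^2n/m\to0$, then under arbitrary feedback and for almost all $j$,
$$
\sqrt n(\widehat\mu^j-\mu^j)/\widehat s^{\,j}\to^dN(0,1).
$$

If the law of $(\Theta,X,\mathcal E)$ is invariant under permutations of the rows, part (i) holds for every unit.

For $n\asymp p$ and $\kappa=1$, both rate conditions reduce to $\rho\to0$. At $\alpha=0.05$, the half-width in (i) is between 3.0 and 3.3 standard errors whenever $2\le\widehat s_i^2/v\le100$. This is what we pay for allowing the variance to depend on earlier outcomes in an arbitrary way.

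### 4.2 Semiparametric efficiency

Let $Q=(1/P_{ij})$, let $Q_r$ be its best rank-$r$ approximation, and let $W^*=X\circ Q$ be the infeasible inverse propensity weights.

**Theorem 4.3.** Assume the conditions of Theorem 4.2(i) and $\kappa\to\infty$. Suppose $\mathbb E\|Q-Q_r\|_F=o(\sqrt{np})$ for some $r$ with $\kappa r=o(m)$. Then for almost all $i$,
$$
\sqrt p(\widehat\mu_i-\mu_i)=\frac1{\sqrt p}\sum_j\frac{g_jx_{ij}\varepsilon_{ij}}{P_{ij}}+o_P(1). \tag{4.1}
$$
Suppose further that $\Theta$ is nonrandom, $X$ has independent entries with $P_{ij}=\mathbb Ex_{ij}^2$, and the noise on $\{x_{ij}\neq0\}$ is i.i.d. $N(0,\sigma^2)$ given $X$. Then the asymptotic variance is $\sigma^2p^{-1}\sum_jg_j^2/P_{ij}$. This is the efficiency bound for regular estimators in any model that permits perturbations of row $i$ of order $p^{-1/2}$.

Such perturbations change $\rho(\Theta)$ by $O((np)^{-1/2})$, so our classes permit them. The bound in CHLZ can be smaller because their spike condition rules them out.

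The condition on $Q$ is mild. Let $P_{ij}=\pi(\eta_i,\xi_j)$, with independent i.i.d. latent sequences and any fixed measurable $\pi\ge\pi_0$. Then it holds for every $r\to\infty$, because finite sums of products are dense in $L^2$.

### 4.3 The role of the spectrum

Take $g_j=1$. Consider laws with nonrandom $\Theta$ that satisfy Assumption 4.1 with $M=\sigma=1$, $\sigma_0=1/2$ and $\pi_0=1/4$. For a class $\mathcal M$ of such laws, let
$$
\mathcal R(\mathcal M)=\inf_T\sup_{\mathcal M}\frac1n\sum_i\mathbb E|T_i-\mu_i| ,
$$
where the infimum is over all estimators.

**Theorem 4.4.**

(a) If $p\ge16$ and $2p^{-1/2}\le\rho_0\le\sqrt m$, then
$$
\mathcal R(\{\rho(\Theta)\le\rho_0\})\asymp p^{-1/2}+\rho_0/\sqrt m .
$$

(b) Let $n=p$ be large and $\sqrt p\le J\le p$. Let $\mathcal M_J$ consist of the laws with $\operatorname{rank}\Theta\le J$, independent $x_{ij}\sim\mathrm{Bernoulli}(\Phi(\Lambda_{ij}))$ for a matrix $\Lambda$ of rank at most $J$, and $\varepsilon_{ij}=x_{ij}e_{ij}$ with independent standard normal $e_{ij}$. Here $\Phi$ is the normal distribution function. Then
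$$
\mathcal R(\mathcal M_J)\ge c\,p^{-1/2}\big(J/\sqrt p\big)^{1/2}.
$$

(c) If $p\ge16$, every estimator of $\mu_1$ has mean absolute error at least $1/12$ in the worst case over laws with $\operatorname{rank}\Theta\le1$.

Algorithm 2.1 with $\kappa=1$ attains the rate in (a) without knowing $\rho_0$. For $n=p$, parts (a) and (b) together with (2.1) show that the root-$p$ rate is attainable at rank $J$ if and only if $J=O(\sqrt p)$. Part (c) explains why a few units must be excluded.

### 4.4 Entrywise inference

Let $\check\Theta$ be the best rank-$J$ approximation of $\widehat\Theta$. Let $\Pi_U$ and $\Pi_V$ project onto the column and row spaces of $\Theta$, and put
$$
c^{ij}_{kl}=1\{k=i\}(\Pi_V)_{lj}+1\{l=j\}(\Pi_U)_{ik}.
$$
Define $\check c^{ij}_{kl}$ in the same way from $\check\Theta$, and let $\widehat s_{ij}^2=m\sum_{k,l}(\check c^{ij}_{kl}W_{kl}\widetilde\varepsilon_{kl})^2$.

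**Theorem 4.5.** Suppose Assumption 4.1 holds, $m\to\infty$ and $\kappa=1$. Let $\Theta$ be nonrandom of fixed rank $J$, with $\psi_J(\Theta)/\lambda\to\infty$. Suppose all diagonal entries of $n\Pi_U$ and $p\Pi_V$ lie in $[c,C]$. Then for almost all $(i,j)$,
$$
\check\theta_{ij}-\theta_{ij}=\sum_{k,l}c^{ij}_{kl}W_{kl}\varepsilon_{kl}+o_P(m^{-1/2}).
$$
Moreover, the coverage and normality conclusions of Theorem 4.2(i) hold with $\sqrt m(\check\theta_{ij}-\theta_{ij})$ in place of $\sqrt p(\widehat\mu_i-\mu_i)$, and $\widehat s_{ij}$ in place of $\widehat s_i$.

No restriction is placed on the eigengaps, the condition number or the ratio $n/p$.

## 5. Application to Heterogeneous Treatment Effects

Let the potential outcomes be $Y_{ij}(a)=\theta_{ij}(a)+e_{ij}(a)$ for $a\in\{0,1\}$, and let $D_{ij}$ be the treatment. Put $x_{ij}(a)=1\{D_{ij}=a\}$ and $\varepsilon_{ij}(a)=x_{ij}(a)e_{ij}(a)$. Suppose both arms, and the realized noise $\varepsilon_{ij}(0)+\varepsilon_{ij}(1)$, satisfy Assumption 4.1 with the same $\sigma$-fields. The condition on the design then says that treatments are independent across units given $\mathcal F_{j-1}$, with probabilities in $[\pi_0,1-\pi_0]$. It allows self-selection on latent traits, and pooled bandit algorithms with clipped probabilities.

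The long-run effect for unit $i$ is
$$
\tau_i=\frac1p\sum_j\{\theta_{ij}(1)-\theta_{ij}(0)\}.
$$
Run Algorithm 2.1 on each arm with $\kappa=1$ and $g_j=1$. Set $\widehat\tau_i=\widehat\mu_i(1)-\widehat\mu_i(0)$ and $\widehat s_i^2=\widehat s_i^2(1)+\widehat s_i^2(0)$.

**Corollary 5.1.** Let $p\to\infty$ and $n\ge cp$. The conclusions of Theorem 4.2(i) hold for $\widehat\tau_i$ if each $\Theta(a)$ is of one of the following forms.

(a) Its rank is $o(\sqrt p)$.

(b) $\theta_{ij}=h(\eta_i,\xi_j)$, where $(\eta_i)$ and $(\xi_j)$ are independent i.i.d. sequences and $h$ is a fixed bounded kernel with summable singular values.

(c) $\theta_{ij}=h_j(\eta_i)$, where $\eta_i\in[0,1]^d$ are arbitrary and the $h_j$ lie in a fixed Hölder ball of order $\beta>d/2$.

If $n\asymp p$, the conclusion of Theorem 4.2(ii) also holds for the period effects. If $n\asymp p$ and $\beta<d/2$, the minimax risk in (c), in the sense of Section 4.3, is of order $p^{-\beta/d}$. Root-$p$ inference is then impossible.

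Case (c) is the treatment effects model of CHLZ. Here it needs no sieve dimension, no eigengap, and no regularity of $h_j$ in $j$.

## Appendix A. Four Lemmas

Assumption 4.1 is in force throughout.

**Lemma A.1.** Suppose the columns of an $n\times p$ matrix $\Xi$ are adapted to a filtration. Suppose that, given the past, each column has independent, centered, $s$-sub-Gaussian entries. Then for $t\ge1$,
$$
\mathbb P(\|\Xi\|>6s\lambda t)\le e^{-2\lambda^2t^2}.
$$

*Proof.* For unit vectors $u$ and $w$, iterated conditioning shows that $u'\Xi w$ is $s$-sub-Gaussian. The norm is at most twice the maximum of $u'\Xi w$ over $1/4$-nets of sizes $9^n$ and $9^p$. A union bound gives $9^{\lambda^2}e^{-9\lambda^2t^2/2}\le e^{-2\lambda^2t^2}$. ∎

**Lemma A.2 (sequential balancing).** The vector $w_j$ is $\mathcal G_j$-measurable, and
$$
\mathbb E\|Z\|^2\le9L^3\kappa\lambda^2,\qquad \mathbb E\|W\|_F^2\le\mathbb E\|W^*\|_F^2+8L^3np/\kappa .
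$$

*Proof.* Measurability holds because $w_j$ is a function of $x_1,\dots,x_j$. Put $B=16L^2n$. Then $\Psi(0)=8Ln$ and $\Psi(S)\ge\|S\|$. Raising $u$ by $\|z\|^2$ shows that
$$
\Psi(S+zz')\le\Psi(S)+\|z\|^2. \tag{A.1}
$$

Let $u$ attain the minimum in $\Psi(S)$, and let $R=(uI-S)^{-1}$. The first-order condition is $\operatorname{tr}R^2=1/B$. Hence $\operatorname{tr}R\le\sqrt{n/B}=1/(4L)$. If $z'Rz\le1/2$, the same $u$ is feasible for $S+zz'$, and the Sherman–Morrison formula gives
$$
\Psi(S+zz')\le\Psi(S)+\frac{Bz'R^2z}{1-z'Rz}\le\Psi(S)+2Bz'R^2z. \tag{A.2}
$$

Take $S=S_{j-1}$ and condition on $\mathcal F_{j-1}$, so that $R$ is fixed. Column $w_j^*$ of $W^*$ is feasible in Step 2. Its imbalance $z=z_j(w_j^*)$ has entries $x_{ij}^2/P_{ij}-1$. These are independent and centered, with $|z_i|\le L$ and $\mathbb Ez_i^2\le L$. Therefore
$$
\mathbb E\,z'Rz\le\tfrac14,\qquad \mathbb E\,Bz'R^2z\le L,
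$$
and
$$
\operatorname{Var}(z'Rz)=\sum_iR_{ii}^2\operatorname{Var}(z_i^2)+2\sum_{i\ne k}R_{ik}^2\,\mathbb Ez_i^2\,\mathbb Ez_k^2\le\frac{2L^3}B .
$$
Chebyshev's inequality gives $\mathbb P(z'Rz>1/2)\le2L/n$. Use (A.1) on this event, where $\|z\|^2\le nL^2$, and (A.2) off it. This yields
$$
\mathbb E[\Psi(S_{j-1}+zz')-\Psi(S_{j-1})\mid\mathcal F_{j-1}]\le2L^3+2L\le4L^3 .
$$

Now compare the objective at $w_j$ with its value at $w_j^*$, and sum over $j$:
$$
\mathbb E\Psi(S_p)+\frac{\kappa\lambda^2}{np}\mathbb E\|W\|_F^2\le8Ln+4L^3p+\frac{\kappa\lambda^2}{np}\mathbb E\|W^*\|_F^2 .
$$
Both claims follow, since $\Psi(S_p)\ge\|ZZ'\|=\|Z\|^2$ and $\mathbb E\|W^*\|_F^2=\mathbb E\sum_{i,j}1/P_{ij}\le Lnp$. ∎

**Lemma A.3 (initial estimate).** We have $\mathbb E\|\Delta\|_*^2\le Cnp\rho^2$ and $\mathbb E\|\Delta\|_F^2\le C\lambda\sqrt{np}\,\rho$.

*Proof.* We first bound the adaptive design from below by an i.i.d. design. We then argue along the lines of Negahban and Wainwright (2012) and Klopp (2014).

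Let $q=\pi_0/2$. Since $x_{ij}^2\le1$, we have $q_{ij}:=\mathbb P(x_{ij}^2\ge q\mid\mathcal F_{j-1})\ge q$. With auxiliary independent uniform variables $U_{ij}$, put
$$
d_{ij}=1\{x_{ij}^2\ge q\}\,1\{U_{ij}\le q/q_{ij}\}.
$$
Given $\mathcal F_{j-1}$ and the earlier uniforms, column $j$ of $(d_{ij})$ is i.i.d. Bernoulli$(q)$. So the whole array is i.i.d., and $x_{ij}^2\ge qd_{ij}$. Let
$$
\Gamma=\sup_{\|A\|_{\max}\le2M}\Big\{\sum_{i,j}(q-d_{ij})A_{ij}^2-48M\lambda\|A\|_*\Big\}\ge0 .
$$

We use the contraction principle with an offset (Meir and Zhang, 2003). For independent random signs $\zeta_k$, $K$-Lipschitz functions $\phi_k$ and any function $h$, it states that
$$
\mathbb E\sup_t\Big\{\sum_k\zeta_k\phi_k(t_k)-h(t)\Big\}\le\mathbb E\sup_t\Big\{K\sum_k\zeta_kt_k-h(t)\Big\}.
$$
Let $\Xi$ be a matrix of independent signs. Symmetrization, contraction with $K=4M$, and Lemma A.1 give
$$
\mathbb E\Gamma\le2\,\mathbb E\sup_{\|A\|_{\max}\le2M}\{4M\langle\Xi,A\rangle-24M\lambda\|A\|_*\}\le16M^2np\sqrt m\,e^{-2\lambda^2}.
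$$
The last step uses $\|\Xi\|\le\sqrt{np}$ and $\|A\|_*\le2M\sqrt{npm}$. Hence, outside an event of probability $Ce^{-\lambda^2}$, we have both $\Gamma\le1$ and $\|X\circ\mathcal E\|\le6\sigma\lambda$.

Work on this good event, and put $\nu=C_\nu\lambda$. The bound on $\Gamma$ gives
$$
\|X\circ\Delta\|_F^2\ge q^2\|\Delta\|_F^2-24M\lambda\|\Delta\|_*-1 .
$$
Optimality of $\widetilde\Theta$ gives
$$
\|X\circ\Delta\|_F^2\le12\sigma\lambda\|\Delta\|_*+\nu(\|\Theta\|_*-\|\widetilde\Theta\|_*).
$$

Let $K$ be the number of singular values of $\Theta$ above $\lambda$, and let $t$ be the sum of the others. Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_2$ is $\Delta$ projected, on both sides, off the leading $K$ singular vectors of $\Theta$. Then $\|\Delta_1\|_*\le\sqrt{2K}\|\Delta\|_F$. Additivity of the nuclear norm over orthogonal blocks gives
$$
\|\Theta\|_*-\|\widetilde\Theta\|_*\le2t+\|\Delta_1\|_*-\|\Delta_2\|_*\le2t+2\|\Delta_1\|_*-\|\Delta\|_* .
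$$
Since $(12\sigma+24M)\lambda\le\nu/2$, these inequalities combine to
$$
q^2\|\Delta\|_F^2+\tfrac\nu2\|\Delta\|_*\le2\nu t+2\nu\sqrt{2K}\|\Delta\|_F+1 .
$$
It follows that
$$
\|\Delta\|_F^2+\lambda\|\Delta\|_*\le C\lambda(1+K\lambda+t)=C\lambda\sqrt{np}\,\rho(\Theta).
$$
Off the good event, $\|\Delta\|_F\le\|\Delta\|_*\le C\lambda^3$. This adds only $O(1)$ to each expectation. ∎

**Lemma A.4 (martingale inference).** Let $a_{kl}$ be $\mathcal G_l$-measurable functions of $X$, with $\sum a_{kl}^2\le C$ and $\max|a_{kl}|\le\delta$ for a nonrandom $\delta\to0$. Put
$$
T=\sum a_{kl}\varepsilon_{kl},\qquad s^2=\sum a_{kl}^2\operatorname{Var}(\varepsilon_{kl}\mid\mathcal G_l).
$$
Then $\sum a_{kl}^2\varepsilon_{kl}^2=s^2+o_P(1)$. If $\widehat T=T+o_P(1)$ and $\widehat s^2=s^2+o_P(1)$, the following hold.

(i) $\limsup\mathbb P(|\widehat T|>q_\alpha(\widehat s^2))\le\alpha$.

(ii) Suppose $s^2\ge c$ with probability tending to one. Then $\widehat T/\widehat s\to^dN(0,1)$ in each of three cases: $s^2$ is within $o_P(1)$ of a nonrandom sequence; there is no feedback; or $a$ is supported on one nonrandom column.

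*Proof.* Order the entries by period, and by unit within each period. Then $T$ is a martingale and $T=O_P(1)$. The difference $\sum a_{kl}^2\varepsilon_{kl}^2-s^2$ is also a martingale, with variance $O(\delta^2)$. This proves the first claim.

For $|t|\le\delta^{-1/4}$, a Taylor expansion gives
$$
\log\mathbb E[e^{ta_{kl}\varepsilon_{kl}}\mid\text{past}]\le\tfrac12t^2a_{kl}^2\operatorname{Var}(\varepsilon_{kl}\mid\mathcal G_l)+C|ta_{kl}|^3 .
$$
Hence $\mathbb Ee^{tT-t^2s^2/2}\le e^{C\delta^{1/4}}$. Integrate $e^{tT-t^2s^2/2}$ over these $t$ against the $N(0,1/v)$ density. The integral equals
$$
\ell(T,s^2):=\sqrt{\frac v{s^2+v}}\exp\frac{T^2}{2(s^2+v)}
$$
times the probability that a $N(T/(s^2+v),1/(s^2+v))$ variable lies in $[-\delta^{-1/4},\delta^{-1/4}]$. That probability is $1-o_P(1)$. Also $\ell(\widehat T,\widehat s^2)/\ell(T,s^2)\to1$ in probability. By Markov's inequality,
$$
\mathbb P(\ell(\widehat T,\widehat s^2)>1/\alpha)\le\alpha+o(1),
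$$
which is (i).

The first case of (ii) is the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1), since $\sum|a_{kl}|^3\le C\delta$. In the other two cases, apply the Berry–Esseen theorem conditionally on $X$ or on $\mathcal G_l$. In each case the conditional variance is $\sum a_{kl}^2\varepsilon_{kl}^2+o_P(1)=s^2+o_P(1)$. ∎

## Appendix B. Proofs of the Main Results

We repeatedly use one observation. If $n^{-1}\sum_i|r_i|=o_P(1)$, then $n^{-1}\sum_i\mathbb E\min(|r_i|,1)\to0$. By Markov's inequality, $r_i=o_P(1)$ for almost all $i$. If the $r_i$ are identically distributed, this holds for every $i$.

### B.1 Proof of Theorem 4.1

By (3.1), $b_i=-p^{-1}\sum_jg_jZ_{ij}\Delta_{ij}$. By (3.2), the Cauchy–Schwarz inequality, and Lemmas A.2 and A.3,
$$
\frac1n\sum_i\mathbb E|b_i|\le\frac{(\mathbb E\|Z\|^2\,\mathbb E\|\Delta\|_*^2)^{1/2}}{np}\le\frac{C\sqrt\kappa\,\lambda\rho}{\sqrt{np}}\le C\rho\sqrt{\kappa/m}.
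$$
The leading term is a martingale with variance at most $L^2\sigma^2/p$. The argument for columns is the same. ∎

### B.2 Proof of Theorem 4.2

Apply Lemma A.4 with $a_{kl}=1\{k=i\}g_lW_{il}/\sqrt p$, and call the resulting variance $s_i^2$. There are three things to check.

First, $\sqrt p\,b_i=o_P(1)$ for almost all $i$, by Theorem 4.1.

Second, $\widetilde\varepsilon_{ij}=\varepsilon_{ij}-x_{ij}\Delta_{ij}$, so
$$
\Big|\widehat s_i-\Big(\sum a_{kl}^2\varepsilon_{kl}^2\Big)^{1/2}\Big|^2\le\frac{L^2}p\sum_j\Delta_{ij}^2 .
$$
By Lemma A.3, the right side has average expectation at most $C\rho/\sqrt m\to0$. So $\widehat s_i^2=s_i^2+o_P(1)$ for almost all $i$.

Third, $W_{ij}^2x_{ij}^2=(1+Z_{ij})^2\ge1+2Z_{ij}$, so
$$
s_i^2\ge\frac{\sigma_0^2}p\sum_jg_j^2(1+2Z_{ij}),\qquad \frac1n\sum_i\Big|\frac1p\sum_jg_j^2Z_{ij}\Big|\le\frac{\|Z\|}{\sqrt{np}}=o_P(1). \tag{B.1}
$$
Thus $s_i^2\ge c$ with probability tending to one, for almost all $i$.

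This proves (i). Under exchangeability, each error term above has the same law for all $i$, so no unit is excluded. For (ii), repeat the three checks for columns and use the last case of Lemma A.4(ii). ∎

### B.3 Proof of Theorem 4.3

Let $Z^*=W^*\circ X-\mathbf 1\mathbf 1'$. Since $\langle W-W^*,W^*\rangle=\langle Z-Z^*,Q\rangle$, we have
$$
\|W-W^*\|_F^2=\|W\|_F^2-\|W^*\|_F^2-2\langle Z-Z^*,Q\rangle .
$$
Moreover $\|Q_r\|_*\le L\sqrt{rnp}$, so
$$
|\langle Z-Z^*,Q\rangle|\le(\|Z\|+\|Z^*\|)L\sqrt{rnp}+2L\sqrt{np}\,\|Q-Q_r\|_F .
$$
Lemma A.1 gives $\mathbb E\|Z^*\|\le C\lambda$. Together with Lemma A.2, this yields
$$
\frac{\mathbb E\|W-W^*\|_F^2}{np}\le\frac C\kappa+C\sqrt{\frac{\kappa r}m}+o(1)\to0 .
$$
The martingale $p^{-1/2}\sum_jg_j(W_{ij}-W^*_{ij})\varepsilon_{ij}$ therefore has vanishing variance for almost all $i$. This proves (4.1).

For the bound, put $v_i=p^{-1}\sum_jg_j^2/P_{ij}$ and pass to a subsequence along which $v_i$ converges. Perturb row $i$ to $\theta_{ij}+tg_j/(P_{ij}\sqrt p)$. This shifts $\sqrt p\,\mu_i$ by $tv_i$. The log-likelihood ratio is
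$$
\frac{tT}{\sigma^2}-\frac{t^2v_i}{2\sigma^2}+o_P(1),
$$
where $T$ is the leading term of (4.1), which is asymptotically $N(0,\sigma^2v_i)$. The convolution theorem (van der Vaart, 1998, Chapter 25) gives the bound $v_i^2/(v_i/\sigma^2)=\sigma^2v_i$. By (4.1) and Le Cam's third lemma, $\widehat\mu_i$ is regular along such perturbations and attains it. ∎

### B.4 Proof of Theorem 4.4

Throughout, $\zeta_1,\dots,\zeta_n$ are independent random signs.

*Parts (a) and (c).* The upper bound is Theorem 4.1.

For the term $p^{-1/2}$, take $\theta_{ij}=\zeta_i/(2\sqrt p)$, $P_{ij}=1/2$ and Gaussian noise. Then $\rho(\Theta)\le2p^{-1/2}$. The two laws of row $i$ have Kullback–Leibler divergence at most $1/2$, so their total variation distance is at most $1/2$. The risk is therefore at least $1/(4\sqrt p)$.

For the other term, draw independent signs $z_{ij}$. For $\delta\le1/3$, set
$$
P_{ij}=\tfrac12+\tfrac14z_{ij},\qquad\theta_{ij}=\delta\zeta_i(z_{ij}-\tfrac12).
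$$
Let $x_{ij}\sim\mathrm{Bernoulli}(P_{ij})$. When $x_{ij}=1$, let $y_{ij}\in\{\pm1\}$ have mean $\theta_{ij}$, and otherwise let $y_{ij}=0$.

Since $\mathbb E[z_{ij}\mid x_{ij}=1]=1/2$, the observed outcomes are fair signs whatever $\zeta$ is. So the data are independent of $\zeta$. As $\mu_i=\delta\zeta_i(p^{-1}\sum_jz_{ij}-1/2)$, every estimator satisfies
$$
\mathbb E|T_i-\mu_i|\ge\delta(\tfrac12-p^{-1/2})\ge\delta/4. \tag{B.2}
$$
Also $\rho(\Theta)\le(np)^{-1/2}+\tfrac32\delta\sqrt m$, because $\|\Theta\|_*\le\sqrt m\|\Theta\|_F$. Taking $\delta=\rho_0/(3\sqrt m)$ proves (a). For (c), use this construction in row 1 only, with $\delta=1/3$, and set the other rows of $\Theta$ to zero.

*Part (b). Step 1: the prior.* Let $K=J-1$. For a small constant $c_0$, put
$$
\gamma=c_0p^{1/4}/\sqrt K,\qquad a^2=\gamma K/p=c_0\sqrt Kp^{-3/4},\qquad b=a^2\sqrt{2/\{\pi(1+a^2)\}} .
$$
Then $\gamma\le2c_0$, $a^2\le p^{-1/4}$ and $a^2/2\le b\le a^2$.

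Let $\Pi$ be a uniformly random rank-$K$ projection on $\mathbb R^p$, and let $\Xi$ be a standard Gaussian matrix. Set
$$
\Lambda=\sqrt\gamma\,\Xi\Pi,\qquad\theta_{ij}=\zeta_i(\Lambda_{ij}-b).
$$
Both matrices have rank at most $J$. Given $\Pi$, the entry $\Lambda_{ij}$ is $N(0,\gamma\Pi_{jj})$, and $\Pi_{jj}$ is Beta$(K/2,(p-K)/2)$. Thus $\mathbb E\Lambda_{ij}^{32}\le Ca^{32}\le Cp^{-4}$. So, outside an event of probability $Cp^{-2}$, we have $\|\Lambda\|_{\max}\le1/2$ and the law belongs to $\mathcal M_J$.

Let $N$ and $N^\dagger$ be further independent standard Gaussian matrices, and put
$$
H=\sqrt2\Lambda+N,\qquad H^\pm=(H\pm N^\dagger)/\sqrt2 .
$$
The matrices $H^+-\Lambda$ and $H^--\Lambda$ are independent standard Gaussian matrices. The data can therefore be generated as
$$
x_{ij}=1\{H^+_{ij}>0\},\qquad y_{ij}=x_{ij}\zeta_i(H^-_{ij}-b). \tag{B.3}
$$
Let $\mathsf P$ be the law of $(H,N^\dagger,\zeta)$. Let $\mathsf Q$ be the law obtained by replacing $H$ with an i.i.d. $N(0,1+2a^2)$ matrix.

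*Step 2: $\mathrm{KL}(\mathsf P\|\mathsf Q)\le\log2+C\gamma^4K^2$.* Given $\Pi$, the rows of $H/\sqrt{1+2a^2}$ are i.i.d. $N(0,I+A)$. Here
$$
A=\bar\gamma\Big(\Pi-\frac KpI\Big),\qquad\bar\gamma=\frac{2\gamma}{1+2a^2}.
$$
With $\widetilde\Pi$ and $\widetilde A$ denoting independent copies, a Gaussian integral gives
$$
1+\chi^2(\mathsf P\|\mathsf Q)=\mathbb E\det(I-A\widetilde A)^{-p/2}\le\mathbb E\exp\Big\{\frac p2\big(\operatorname{tr}A\widetilde A+\|A\widetilde A\|_F^2\big)\Big\}.
$$
The inequality follows from the series for $\log\det$, since $\|A\widetilde A\|\le1/2$.

Let $\phi=\|\Pi\widetilde\Pi\|_F$ and $\xi=\phi-\mathbb E\phi$. We have $(\mathbb E\phi)^2\le\mathbb E\phi^2=K^2/p$. Hence
$$
\operatorname{tr}A\widetilde A=\bar\gamma^2(\phi^2-K^2/p)\le\bar\gamma^2(2\xi\,\mathbb E\phi+\xi^2),
$$
$$
\|A\widetilde A\|_F^2\le\bar\gamma^4(\phi+3K/\sqrt p)^2\le\bar\gamma^4(2\xi^2+32K^2/p).
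$$

A 1-Lipschitz function of a Haar matrix in $SO(p)$, with the Frobenius metric, is sub-Gaussian about its mean with variance proxy $C/p$ (Meckes, 2019, Theorem 5.17). This applies to $\phi$, which has the law of $\|\Pi_0O\Pi_0\|_F$ for a fixed rank-$K$ projection $\Pi_0$ and Haar $O$. For small $c_0$, the Cauchy–Schwarz inequality then gives
$$
1+\chi^2\le e^{16\bar\gamma^4K^2}\big(\mathbb Ee^{2p\bar\gamma^2\xi\mathbb E\phi}\big)^{1/2}\big(\mathbb Ee^{2p\bar\gamma^2\xi^2}\big)^{1/2}\le2e^{C\gamma^4K^2}.
$$
The claim follows from $\mathrm{KL}\le\log(1+\chi^2)$.

*Step 3: under $\mathsf Q$ the signs are hidden.* Under $\mathsf Q$, the pairs $(H_{ij}^+,H_{ij}^-)$ are i.i.d. normal, with variances $1+a^2$ and covariance $a^2$. Let $r=a^2/(1+a^2)$. By the choice of $b$, given $H^+_{ij}>0$,
$$
H^-_{ij}-b=rU+N(0,\omega).
$$
Here $\omega=1+a^2-ra^2\ge1$, and $U$ is a centered half-normal variable independent of the Gaussian term. For either value of $\zeta_i$, the $\chi^2$ divergence of $\zeta_i(H^-_{ij}-b)$ from $N(0,\omega)$ equals $\mathbb Ee^{r^2U\widetilde U/\omega}-1$, where $\widetilde U$ is an independent copy. This is at most $Ca^8$, because $U$ is centered and sub-Gaussian.

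Let $\mathsf Q_0$ be the law under which $\zeta$ is independent of the data, the $x_{ij}$ are fair coins, and the observed $y_{ij}$ are independent $N(0,\omega)$. The density of $(\zeta,X,Y)$ under $\mathsf Q$ relative to $\mathsf Q_0$ has second moment at most $e^{Ca^8p^2}$.

Take any estimated signs $\widehat\zeta_i$, and put $G=\sum_i\zeta_i\widehat\zeta_i$. Then $\mathbb E_{\mathsf Q_0}e^{G/2}\le e^{p/8}$. By the Cauchy–Schwarz inequality,
$$
\mathbb E_{\mathsf Q}e^{G/4}\le e^{p/16+Ca^8p^2}.
$$

*Step 4: conclusion.* By (B.3), $G$ is a function of $(H,N^\dagger,\zeta)$. Note that $a^8p^2\le\gamma^4K^2=c_0^4p$. The Donsker–Varadhan inequality gives
$$
\tfrac14\mathbb E_{\mathsf P}G\le\mathrm{KL}(\mathsf P\|\mathsf Q)+\log\mathbb E_{\mathsf Q}e^{G/4}\le\log2+Cc_0^4p+p/16 .
$$
For small $c_0$ and large $p$, this gives $\mathbb E_{\mathsf P}G\le p/2$. So on average at least a quarter of the signs are estimated wrongly.

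Given an estimator $T$, take $\widehat\zeta_i=-\operatorname{sign}T_i$, with $\operatorname{sign}0=1$. We have $\mu_i=\zeta_i(\bar\Lambda_i-b)$, where the row mean satisfies $\mathbb E\bar\Lambda_i^2=a^2/p$. Hence
$$
\min(|T_i-\mu_i|,1)\ge b\,1\{\widehat\zeta_i\ne\zeta_i\}-|\bar\Lambda_i| .
$$
Average over $i$ and the prior, and remove the event on which the law is outside $\mathcal M_J$. This gives
$$
\mathcal R(\mathcal M_J)\ge b/4-a/\sqrt p-Cp^{-2}\ge ca^2 ,
$$
since $a\sqrt p\to\infty$. Finally, $a^2\asymp\sqrt Jp^{-3/4}$. ∎

### B.5 Proof of Theorem 4.5

By (2.1) and Lemmas A.1–A.3, the quantities $\|Z\|$, $\|\Delta\|_*$, $\|\Delta\|_F$, $\|\mathcal E\|$ and $\|W\circ\mathcal E\|$ are all $O_P(\lambda)$. The entries of $Z$ are bounded, so $H:=\widehat\Theta-\Theta$ has $\|H\|=O_P(\lambda)$. Write $\psi=\psi_J(\Theta)$.

*Linearization.* Let $F=\check\Theta-\Theta$ and $G=\widehat\Theta-\check\Theta$. Then $\|G\|\le\|H\|$ and $\|F\|\le2\|H\|$. Since $\check\Theta'G=0$, we have $\Theta'G=-F'G$. Hence $\|\Pi_UG\|\le2\|H\|^2/\psi$, and the same bound holds for $\|G\Pi_V\|$.

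Put $\mathcal T(H)=\Pi_UH+H\Pi_V-\Pi_UH\Pi_V$. The identity $\check\Theta=\check\Theta\check\Theta^+\check\Theta$, with $+$ denoting the pseudoinverse, gives
$$
F-\mathcal T(H)=-\Pi_UG-(I-\Pi_U)G\Pi_V+(I-\Pi_U)F\check\Theta^+F(I-\Pi_V).
$$
By Weyl's inequality, $\psi_J(\check\Theta)\ge\psi-\|H\|$. So the right side has operator norm $O_P(\lambda^2/\psi)=o_P(\lambda)$, and its rank is at most $3J$. Its mean absolute entry is therefore $o_P(m^{-1/2})$.

The entries of $\Pi_U$ and $\Pi_V$ are bounded by $C/n$ and $C/p$. By (3.2) and its column version, the mean absolute entry of $\mathcal T(Z\circ\Delta)$ is at most
$$
C\|Z\|\|\Delta\|_*/(np)=O_P(1/m).
$$
Each entry of $\Pi_U(W\circ\mathcal E)\Pi_V$ is a martingale with variance $O(1/(np))$. By (3.1), the stated expansion follows.

*Inference.* Apply Lemma A.4 with $a_{kl}=\sqrt m\,c^{ij}_{kl}W_{kl}$. These coefficients satisfy $\max|a_{kl}|\le C/\sqrt m$ and $\sum a_{kl}^2\le C$. If $m=p$, the lower bound on the variance follows from (B.1) applied to row $i$, with $g_l$ proportional to $p(\Pi_V)_{lj}1\{l\ne j\}$. If $m=n$, use column $j$ instead.

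It remains to show that $\widehat s_{ij}$ is consistent. Since $(I-\check\Pi_U)\Theta=-(I-\check\Pi_U)F$, we have $\|\check\Pi_U-\Pi_U\|_F=O_P(\lambda/\psi)=o_P(1)$. The same holds for $\Pi_V$. Every row and column of $\widetilde{\mathcal E}$ has norm at most $\|\mathcal E\|+\|\Delta\|_F=O_P(\lambda)$. Therefore
$$
\frac m{np}\sum_{i,j}\|(\check c^{ij}-c^{ij})\circ\widetilde{\mathcal E}\|_F^2=o_P\Big(\frac{m\lambda^2}{np}\Big)=o_P(1),
$$
$$
\frac m{np}\sum_{i,j}\|c^{ij}\circ\Delta\|_F^2\le\frac{Cm\lambda^2\|\Delta\|_F^2}{(np)^2}=O_P(1/m).
$$
The weights are bounded, so the triangle inequality gives $\widehat s_{ij}=(\sum a_{kl}^2\varepsilon_{kl}^2)^{1/2}+o_P(1)$ for almost all $(i,j)$. ∎

### B.6 Proof of Corollary 5.1

The weights of the two arms have disjoint supports. The leading term of $\widehat\tau_i-\tau_i$ is thus one martingale in the realized noise, with coefficients $\{W_{ij}(1)-W_{ij}(0)\}/p$, and the two variances add. The proof of Theorem 4.2 applies once $\rho\to0$ in each arm.

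Case (a) follows from (2.1).

In case (b), write $h=\sum_k\sigma_k\phi_k\otimes\chi_k$ with orthonormal singular functions, and truncate the sum at $J$. The $k$th term generates a rank-one matrix whose nuclear norm has second moment $np\sigma_k^2$. By Minkowski's inequality and (2.1),
$$
\rho\le(np)^{-1/2}+J\sqrt{2/m}+\sum_{k>J}\sigma_k .
$$
Let $J\to\infty$ slowly.

In case (c), piecewise polynomials on about $K$ cubes approximate $\Theta$ by a matrix of rank $O(K)$, with entrywise error $O(K^{-\beta/d})$. Hence $\sum_{k>CK}\psi_k^2\le CnpK^{-2\beta/d}$ for all $K\ge1$. It follows that
$$
\psi_k\le C\sqrt{np}\,k^{-1/2-\beta/d}.
$$
For $\beta>d/2$ these normalized bounds are summable, so $\rho\to0$ by dominated convergence.

For $\beta<d/2$ the same bound gives $\rho\le Cm^{1/2-\beta/d}$. Theorem 4.1 then gives risk $O(p^{-\beta/d})$ when $n\asymp p$. For the lower bound, place the $\eta_i$ on a grid with spacing of order $n^{-1/d}$. Using disjoint smooth bumps, any matrix with entries at most $cn^{-\beta/d}$ in absolute value can be realized within the Hölder ball. Apply (B.2) to the treated arm with $\delta\asymp n^{-\beta/d}$, and let the control outcomes be pure noise. ∎

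## References

Abadie, A., Agarwal, A., Dwivedi, R. and Shah, A. (2024). Doubly robust inference in causal latent factor models. arXiv:2402.11652.

Alexopoulos, A. (2026). Bias-robust causal inference for panel data. arXiv:2608.09837.

Allen-Zhu, Z., Liao, Z. and Orecchia, L. (2015). Spectral sparsification and regret minimization beyond matrix multiplicative updates. *STOC*.

Armstrong, T. B., Weidner, M. and Zeleneev, A. (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

Athey, S., Imbens, G. W. and Wager, S. (2018). Approximate residual balancing: debiased inference of average treatment effects in high dimensions. *J. R. Stat. Soc. B* 80.

Batson, J., Spielman, D. A. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41.

Chen, Y., Fan, J., Ma, C. and Yan, Y. (2019). Inference and uncertainty quantification for noisy matrix completion. *PNAS* 116.

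Chernozhukov, V., Hansen, C., Liao, Y. and Zhu, Y. (2021). Inference for low-rank models. arXiv:2107.02602.

Choi, J., Kwon, H. and Liao, Y. (2023). Inference for low-rank models without estimating the rank. arXiv:2311.16440.

Deaner, B., Hsiang, C.-W. and Zeleneev, A. (2025). Simple specification-free causal inference in large panels. arXiv:2503.20769.

Deshpande, Y., Mackey, L., Syrgkanis, V. and Taddy, M. (2018). Accurate inference for adaptive linear models. *ICML*.

Dwivedi, R., Tian, K., Tomkins, S., Klasnja, P., Murphy, S. and Shah, D. (2022). Counterfactual inference in sequential experiments. arXiv:2202.06891.

Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. *Ann. Statist.* 49.

Klopp, O. (2014). Noisy low-rank matrix completion with general sampling distribution. *Bernoulli* 20.

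Meckes, E. S. (2019). *The Random Matrix Theory of the Classical Compact Groups*. Cambridge University Press.

Mehrotra, A., Tran, P., Vu, V. H. and Zampetakis, M. (2026). Improved guarantees for heterogeneous treatment-effect estimation via matrix completion. arXiv:2605.30319.

Meir, R. and Zhang, T. (2003). Generalization error bounds for Bayesian mixture algorithms. *J. Mach. Learn. Res.* 4.

Negahban, S. and Wainwright, M. J. (2012). Restricted strong convexity and weighted matrix completion: optimal bounds with noise. *J. Mach. Learn. Res.* 13.

Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. *Ann. Math. Statist.* 41.

Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with $2+\varepsilon$ moments. *Ann. Probab.* 41.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Wang, J., Wong, R. K. W., Mao, X. and Chan, K. C. G. (2021). Matrix completion with model-free weighting. *ICML*.

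Xia, D. and Yuan, M. (2021). Statistical inferences of linear forms for noisy matrix completion. *J. R. Stat. Soc. B* 83.

Zhu, Y. (2019). How well can we learn large factor models without assuming strong factors? arXiv:1910.10382.
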